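\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cB}{\mathcal{B}}

\title{Path Covers and TSP in the Semi-Streaming Model:\\ Better Approximations and No Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Maximum Path Cover, $(1,2)$-TSP and Max-TSP in the multi-pass semi-streaming model. Up to an arbitrarily small $\epsilon$, Alipour, Farokhnejad and M\"omke obtained the approximation factors $\frac23$, $\frac43$ and $\frac7{12}$ for these problems. Alipour and Nowzari improved them to $\frac57$, $\frac97$ and $\frac23$. We give deterministic algorithms with factors $\frac9{10}-\epsilon$ for Maximum Path Cover and $\frac{11}{10}+\epsilon$ for $(1,2)$-TSP. They make $O(1/\epsilon^4)$ passes and, for fixed $\epsilon$, use $O(n)$ words and polynomial time. The factor for $(1,2)$-TSP equals the best one known in polynomial time with unrestricted access to the input. For Max-TSP we obtain $\frac34-\epsilon$ in $\poly(1/\epsilon)$ passes.

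We also prove that none of the three problems has a semi-streaming approximation scheme. There is a constant $\epsilon_0>0$ such that approximating any of them within $1\pm\epsilon_0$ in $p$ passes requires $n^{1+\Omega(1/\log\log n)}/p$ bits of memory, even with randomization and unlimited running time.
\end{abstract}

\section{Introduction}

In the Traveling Salesman Problem (TSP) we look for a cheapest Hamiltonian cycle in a complete graph with edge costs. One of its most studied special cases is $(1,2)$-TSP, in which every cost is one or two. After two decades in which the factor $\frac87$ of Berman and Karpinski~\cite{BK} was the record, Zhong~\cite{Zhong} recently showed that local search achieves $\frac{11}{10}+\epsilon$.

Local search needs random access to the edges, which is not available when the graph is too large to store. In the semi-streaming model of Feigenbaum et al.~\cite{FKMSZ}, an algorithm reads the edges of an $n$-vertex graph in an arbitrary order, makes a small number of passes, and has $O(n\polylog n)$ bits of memory.

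Alipour, Farokhnejad and M\"omke~\cite{AFM} gave a $(\frac43+\epsilon)$-approximation for $(1,2)$-TSP in this model and asked how the approximation factor trades off against the number of passes. For maximum matching, $\poly(1/\epsilon)$ passes give a $(1-\epsilon)$-approximation~\cite{FMU}. The model does not restrict running time, so $\mathsf{APX}$-hardness does not exclude the same answer for TSP.

\begin{framed}
\noindent\textbf{Question.} Can additional passes bring the approximation factor for $(1,2)$-TSP arbitrarily close to $1$? If not, can they at least match the best known polynomial-time factor?
\end{framed}

We show that the first answer is no and the second is yes.

\medskip
\textbf{Maximum Path Cover}: A \emph{path cover} is the edge set of a family of vertex-disjoint paths. The Maximum Path Cover problem (MPC) asks for one with as many edges as possible. The factor $\frac12$ of Behnezhad et al.~\cite{BRRS} was improved to $\frac23-\epsilon$ in~\cite{AFM}, and then to $\frac57-\epsilon$ by Alipour and Nowzari~\cite{AN}. Both improvements use $\poly(1/\epsilon)$ passes.

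\begin{framed}
\noindent\textbf{Result 1 (Theorem~\ref{thm:mpc}).} MPC has a deterministic semi-streaming $(\frac9{10}-\epsilon)$-approximation in $O(1/\epsilon^4)$ passes.
\end{framed}

For fixed $\epsilon$ the running time is polynomial. The memory is $n\cdot2^{O(1/\epsilon^2)}$ words, so its dependence on $\epsilon$ is worse than in~\cite{AFM,AN}. Still, every fixed factor below $\frac9{10}$ is reached with $O(1)$ passes and $O(n)$ words.

\medskip
\textbf{$(1,2)$-TSP}: A large path cover among the edges of cost one extends to a cheap tour. The best previous semi-streaming factor, $\frac97+\epsilon$ for large $n$, was obtained in this way~\cite{AN}.

\begin{framed}
\noindent\textbf{Result 2 (Theorem~\ref{thm:tsp}).} $(1,2)$-TSP has a deterministic semi-streaming $(\frac{11}{10}+\epsilon)$-approximation in $O(1/\epsilon^4)$ passes.
\end{framed}

\textbf{Max-TSP}: Here the edges have arbitrary nonnegative weights and we want a heaviest tour. The factor $\frac7{12}-\epsilon$ of~\cite{AFM} was raised to $\frac23-\epsilon$ in~\cite{AN}. We adapt the algorithm of Serdyukov~\cite{Ser} to the stream. This does not reach the offline factor $\frac45$ of Dudycz et al.~\cite{DMPR}.

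\begin{framed}
\noindent\textbf{Result 3 (Theorem~\ref{thm:max}).} Max-TSP has a deterministic semi-streaming $(\frac34-\epsilon)$-approximation in $\poly(1/\epsilon)$ passes.
\end{framed}

\textbf{Lower bound}: Our last result separates all three problems from maximum matching. It uses no complexity assumption.

\begin{framed}
\noindent\textbf{Result 4 (Theorem~\ref{thm:lb}).} For some constant $\epsilon_0>0$, every semi-streaming algorithm that approximates MPC, $(1,2)$-TSP or Max-TSP within $1\pm\epsilon_0$ needs $n^{\Omega(1/\log\log n)}$ passes.
\end{framed}

\subsection*{Further related work}

The constant $\frac9{10}$ comes from Zhong's analysis of $k$-Opt~\cite{Zhong}. Lemmas~\ref{lem:blocked} and~\ref{lem:exchange} adapt that analysis, and we prove them in full because we need a stronger conclusion. Solving a problem on a stored subgraph and letting a dual solution guide the next pass is an idea used for matching by Ahn and Guha~\cite{AG} and by Assadi~\cite{Assadi}. With semi-streaming memory, their numbers of passes grow with $n$.

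Graphs made of large induced matchings were brought to streaming lower bounds by Goel, Kapralov and Khanna~\cite{GKK}; see~\cite{AS} for several passes. Lower bounds inherited from matching cannot rule out an approximation scheme, since matching has one. In the different model of query access, Chen, Kannan and Khanna~\cite{CKK} proved a quadratic lower bound for approximating the cost of $(1,2)$-TSP within some constant factor.

\subsection{Notation}

The input is a simple graph $G=(V,E)$ on $n$ vertices, and $\rho(G)$ is the size of a maximum path cover. A word has $O(\log n)$ bits. For an edge set $F$, we write $V(F)$ for the set of its endpoints and $\deg_F\in\mathbb R^V$ for its degree vector. For $A\subseteq V$, the set $F-A$ consists of the edges of $F$ with no endpoint in $A$. For $z\in\mathbb R^E$, let $|z|=\sum_ez_e$ and $\deg_z(v)=\sum_{e\ni v}z_e$. We identify edge sets with their indicator vectors.

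A vector $y\in\mathbb R^V$ of \emph{prices} defines \emph{reduced weights}
\[
w_y(uv)=1-y_u-y_v,\qquad w_y(z)=\sum_e z_ew_y(e)=|z|-y\cdot\deg_z .
\]
If $y\ge0$, then every path cover $Q$ satisfies
\begin{equation}\label{eq:weak}
|Q|\le 2\|y\|_1+w_y(Q).
\end{equation}

\section{Technical Overview and Our Contribution}

The algorithms of~\cite{AFM,AN} assemble a path cover from two or three matchings. We instead store a sparse subgraph $H$ and run local search on it. The difficulty is to compare the result with an optimum that uses edges we have not stored.

Our first step is to show that a local optimum $P$ of any graph $H$ comes with prices $y$ that have two properties. First, the right side of~\eqref{eq:weak} is at most about $\frac{10}9|P|$ for every path cover $Q$ of $H$. Second, only $O_\epsilon(\rho(G))$ edges of $H$ have positive reduced weight, \emph{however dense $H$ is}.

Our second step chooses $H$. In one pass we can find a fractional edge set that is at least as good, for given prices, as the unstored part of the optimum, and that puts a tiny value on each edge. By the second property, such a thinly spread set has almost no positive reduced weight under $y$. Two nested runs of gradient ascent transfer this conclusion to the unstored part of the optimum. The size of the local search neighborhood affects how thinly we must spread, and hence the memory, but it does not affect the number of passes.

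For the lower bound, two players each encode many strings in the induced matchings of a graph with a superlinear number of edges. A fixed sparse part of the input forces every nearly optimal path cover to select an index and to prove that the two strings with that index intersect. A short PCP of proximity gives this test a constant gap. Approximating the optimum then solves set disjointness on all the strings together.

\section{A $(\frac9{10}-\epsilon)$-Approximation Semi-Streaming Algorithm for MPC}

Fix an integer $L\ge10$, and put $\delta=1/L$ and $T=L^2$. An \emph{$L$-cover} is an edge set of maximum degree at most two with no cycle of length at most $L$. Removing one edge from each cycle turns an $L$-cover $P$ into a path cover of size at least $(1-\delta)|P|$.

Let $M_0$ be a maximal matching of $G$ and let $m=4|M_0|$. We assume $m>0$. The set $V(M_0)$ is a vertex cover of size $m/2$. Hence every matching has at most $m/2$ edges, every $L$-cover has at most $m$ edges, and
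\[
\rho(G)\le m\le4\rho(G).
\]
Let $\Pi$ be the Euclidean projection onto the convex set
\[
\cB=\{x\in[0,2]^V:\|x\|_1\le2m\},
\]
which contains the degree vector of every path cover.

The algorithm uses two subroutines. The first works in memory and is constructed in Section~\ref{sec:certify}.

\begin{lemma}\label{lem:certify}
There are an integer $K=2^{O(L^2)}$, depending only on $L$, and a deterministic procedure \textsc{Certify} with the following property. Given $m$ and a spanning subgraph $H$ of $G$, it returns an $L$-cover $P$ of $H$ and prices $y\in\{0,\frac12,1\}^V$ such that
\begin{enumerate}
\item[(a)] at most $2Km$ edges $e$ of $H$ have $w_y(e)>0$, and
\item[(b)] every path cover $Q$ of $H$ satisfies $2\|y\|_1+w_y(Q)\le\frac{10}9|P|+13\delta m$.
\end{enumerate}
It uses $n\cdot2^{O(L^2)}$ words in addition to $H$, and polynomial time for fixed $L$.
\end{lemma}

Taking $Q=\emptyset$ in (b) shows that $y\in\cB$. Put $\Delta=24KL$. The second subroutine reads the stream and is constructed in Section~\ref{sec:impl}.

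\begin{lemma}\label{lem:scan}
Given $p\in\cB$, a deterministic one-pass procedure \textsc{Scan}$(p)$ stores at most $\Delta n$ edges and returns $z\in\{0,12/\Delta\}^E$ such that $\|\deg_z\|_2^2\le144m$, and $w_p(Q)\le w_p(z)$ for every path cover $Q$ of $G$ that is disjoint from the support of $z$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Approximating a maximum path cover of $G$.}\label{alg:mpc}
\begin{algorithmic}[1]
\State Compute $M_0$ and $m$ in one pass. Set $H=(V,\emptyset)$ and $b_1=0\in\mathbb R^V$.
\For{$j=1,\dots,T$}
\State $p_1=0\in\mathbb R^V$.
\For{$i=1,\dots,T$}
\State $z_i=\textsc{Scan}(p_i)$. Add the support of $z_i$ to $H$.
\State $p_{i+1}=\Pi\big(p_i+\delta(\deg_{z_i}-b_j)\big)$.
\EndFor
\State $\bar p_j=\frac1T\sum_{i=1}^Tp_i$ and $(P_j,y_j)=\textsc{Certify}(H)$.
\State $b_{j+1}=\Pi\big(b_j+\delta(\bar p_j-y_j)\big)$.
\EndFor
\State \Return the largest $P_j$, with one edge removed from each cycle.
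\end{algorithmic}
\end{algorithm}

The output of Algorithm~\ref{alg:mpc} is a path cover of $G$. Informally, $b_j$ is a guess for the degree vector of the unstored part of an optimal solution.

\subsection{Analysis of the Approximation Factor of Algorithm~\ref{alg:mpc}}

Both loops are instances of Zinkevich's online gradient method~\cite{Zin}. We need its guarantee in the following form.

\begin{lemma}\label{lem:ogd}
Let $x_1=0$ and $x_{i+1}=\Pi(x_i+\delta g_i)$, where $\|g_i\|_2^2\le148m$. If $q_1\ge q_2\ge\dots\ge q_T$ coordinatewise and all $q_i$ lie in $\cB$, then
\[
\frac1T\sum_{i=1}^Tg_i\cdot(q_i-x_i)\le80\delta m .
\]
\end{lemma}

\begin{proof}
Projection does not increase the distance to $q_i$, so
\[
2\delta\,g_i\cdot(q_i-x_i)\le\|x_i-q_i\|_2^2-\|x_{i+1}-q_i\|_2^2+148\delta^2m .
\]
All coordinates lie in $[0,2]$, so $\|x_{i+1}-q_{i+1}\|_2^2-\|x_{i+1}-q_i\|_2^2\le4\|q_i-q_{i+1}\|_1$. By monotonicity, $\sum_{i<T}\|q_i-q_{i+1}\|_1\le2m$. Also $\|x_1-q_1\|_2^2\le4m$. Summing gives $2\delta\sum_ig_i\cdot(q_i-x_i)\le4m+8m+148m$. Divide by $2\delta T=2/\delta$.
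\end{proof}

\begin{theorem}\label{thm:ratio}
Algorithm~\ref{alg:mpc} returns a path cover of size at least $(\frac9{10}-700\delta)\rho(G)$.
\end{theorem}

\begin{proof}
Let $Q^*$ be a maximum path cover of $G$. Let $H_j$ be the graph given to \textsc{Certify} in iteration $j$, and put $Q_j=Q^*\setminus E(H_j)$ and $q_j=\deg_{Q_j}$. Edges are never removed from $H$, so $q_1\ge\dots\ge q_T$. By~\eqref{eq:weak} and Lemma~\ref{lem:certify}(b), applied to $Q^*\cap E(H_j)$,
\begin{equation}\label{eq:split}
\rho(G)\le\tfrac{10}9|P_j|+13\delta m+w_{y_j}(Q_j).
\end{equation}

Fix $j$ and consider its inner loop. Each $z_i$ is supported on $H_j$ and reduced weights are at most $1$. So Lemma~\ref{lem:certify}(a) gives $w_{y_j}(z_i)\le2Km\cdot12/\Delta=\delta m$. By Lemma~\ref{lem:scan},
\[
w_{p_i}(Q_j)\le w_{p_i}(z_i)=w_{y_j}(z_i)+\deg_{z_i}\cdot(y_j-p_i)\le\delta m+\deg_{z_i}\cdot(y_j-p_i).
\]
The vectors $\deg_{z_i}$ and $b_j$ are nonnegative, so $\|\deg_{z_i}-b_j\|_2^2\le144m+4m$. We average over $i$ and apply Lemma~\ref{lem:ogd} to the inner loop, with the constant sequence $y_j$. This gives
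\[
w_{\bar p_j}(Q_j)\le81\delta m+b_j\cdot(y_j-\bar p_j).
\]
Since $w_{y_j}(Q_j)=w_{\bar p_j}(Q_j)+q_j\cdot(\bar p_j-y_j)$, we obtain
\[
w_{y_j}(Q_j)\le81\delta m+(\bar p_j-y_j)\cdot(q_j-b_j).
\]

We have $\|\bar p_j-y_j\|_2^2\le8m$, so Lemma~\ref{lem:ogd} also applies to the outer loop. It shows that the last term is at most $80\delta m$ for some $j$. For this $j$, inequality~\eqref{eq:split} yields
\[
|P_j|\ge\tfrac9{10}\big(\rho(G)-174\delta m\big)\ge\tfrac9{10}(1-696\delta)\rho(G).
\]
Opening the cycles loses at most a $\delta$ fraction of the edges.
\end{proof}

\subsection{Implementation of Algorithm~\ref{alg:mpc} in the Semi-Streaming Model}\label{sec:impl}

We use the following one-pass algorithm for weighted matching.

\begin{theorem}[Feigenbaum et al.~\cite{FKMSZ}]\label{thm:sixth}
Maintain a matching over a stream of positively weighted edges as follows. An arriving edge replaces the matching edges that it meets if its weight exceeds twice their total weight, and is rejected otherwise. The final matching has at least $\frac16$ of the maximum matching weight.
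\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:scan}]
Run $\Delta$ copies of this algorithm with the weights $w_p$. The first copy receives all edges of positive weight. Whenever a copy rejects or removes an edge, it hands that edge to the next copy, if there is one. The final matchings $M_1,\dots,M_\Delta$ are edge-disjoint. Let $z$ be $12/\Delta$ on their union and $0$ elsewhere. Then $\deg_z\le12$ and $\|\deg_z\|_1\le12m$, so $\|\deg_z\|_2^2\le144m$.

Let $Q$ be a path cover disjoint from these matchings. Every copy has received all its edges of positive weight, and these edges split into two matchings. Hence $w_p(Q)\le12w_p(M_i)$ for every $i$. Averaging over $i$ gives $w_p(Q)\le w_p(z)$.
\end{proof}

Algorithm~\ref{alg:mpc} makes $1+L^4$ passes, and $H$ has at most $L^4\Delta n$ edges. All vectors can be stored exactly. Indeed, $\Pi(x)_v=\min\{2,\max\{0,x_v-\tau\}\}$ for the least $\tau\ge0$ that makes the sum at most $2m$, so a projection multiplies a common denominator by at most $n$. There are $O(L^4)$ updates, and therefore every number has $O(L^4\log(n\Delta))$ bits. Taking $L=\lceil700/\epsilon\rceil$ proves our first result.

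\begin{theorem}\label{thm:mpc}
For every $\epsilon\in(0,1)$, a deterministic algorithm finds a path cover of size at least $(\frac9{10}-\epsilon)\rho(G)$ using $O(1/\epsilon^4)$ passes and $n\cdot2^{O(1/\epsilon^2)}$ words. For fixed $\epsilon$ it runs in polynomial time.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:certify}}\label{sec:certify}

A \emph{move} for an $L$-cover $F$ is an edge set $R$ such that the symmetric difference $F\sd R$ is an $L$-cover. Its \emph{size} is $|V(R)|$. It is \emph{improving} if $|F\sd R|>|F|$ and \emph{neutral} if $|F\sd R|=|F|$. Put
\[
k=11^{77L},\quad c=kL,\quad \lambda=1+2k(2L+3),\quad s_t=\lambda^{L+1-t},\quad K=(c+1)(2L+3)s_0 .
\]

Algorithm~\ref{alg:certify} builds a partition modeled on the Gallai--Edmonds decomposition for matchings. The set $D_t$ collects vertices that a neutral move can turn into path ends. Vertices with many neighbors in $D_t$ are then set aside in $A_{t+1}$.

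\begin{algorithm}[ht]
\caption{\textsc{Certify}$(H)$.}\label{alg:certify}
\begin{algorithmic}[1]
\State Starting from $P=\emptyset$, apply improving moves of size at most $s_0$ in $H$ until none is left.
\State $A_0=\emptyset$.
\For{$t=0,1,2,\dots$}
\State $F_t=P-A_t$, \ $X_t=\emptyset$, \ $D_t=\{v\notin A_t:\deg_{F_t}(v)\le1\}$.
\State For each $v\in D_t$, set $R_v=\emptyset$ and $S_v=\{v\}$.
\While{$F_t$ has a neutral move $R$ in $H-(A_t\cup X_t)$ of size at most $k$ such that $\deg_{F_t\sd R}(v)\le1$ for some $v\notin A_t\cup D_t$}
\State Add one such $v$ to $D_t$, and set $R_v=R$ and $S_v=V(R)$.
\State Add to $X_t$ every vertex that lies in $c$ of the sets created by this while loop.
\EndWhile
\State $A_{t+1}=A_t\cup\{u: u\text{ has more than $K$ neighbors of $H$ in }D_t\}$.
\State If $|A_{t+1}\setminus A_t|\le\delta m$, leave the for loop.
\EndFor
\State Set $y=1$ on $A_{t+1}\cup X_t$, $y=0$ on the rest of $D_t$, and $y=\frac12$ elsewhere.
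\State \Return $(P,y)$.
\end{algorithmic}
\end{algorithm}

The sets $R_v$ and $S_v$ are defined afresh for each $t$. We always have $v\in S_v$, $|S_v|\le k$ and $S_v\cap A_t=\emptyset$, and each vertex lies in at most $c+1$ of the sets $S_v$. The while loop only adds vertices of degree two in $P$ to $D_t$, and there are at most $m$ of these. Thus
\begin{equation}\label{eq:X}
|X_t|\le km/c=\delta m .
\end{equation}
Let $N_r(S)$ be the set of vertices at distance at most $r$ from $S$ in the graph $(V,P)$. Then $|N_r(S)|\le(2r+1)|S|$.

Our first lemma says that, in solutions close to $P$, an unused vertex of $A_t$ is worth two edges.

\begin{lemma}\label{lem:worth}
Let $t\le L$ be such that $A_t$ is defined. Let $F$ be an $L$-cover of $H$, and let $B\subseteq A_t$ consist of vertices that are isolated in $F$. If $|V(F\sd P)\cup B|\le s_t$, then $|F|+2|B|\le|P|$.
\end{lemma}

\begin{proof}
For $t=0$ we have $B=\emptyset$, and the claim is the local optimality of $P$. Assume the claim for $t$, and let $F$ and $B$ satisfy the hypotheses for $t+1$. Put $Y=V(F\sd P)\cup B$. For $d\in D_t$, put
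\[
W_d=N_{L+1}(S_d),\qquad B_d=A_t\cap N_L(S_d).
\]

For each $u\in B\setminus A_t$ we choose two neighbors $d\in D_t$, so that $Y$ and all the chosen sets $W_d$ are pairwise disjoint. This can be done greedily. At any time, the union $Y'$ of $Y$ and the sets chosen so far has at most $\lambda s_{t+1}=s_t\le s_0$ vertices. The set $W_d$ meets $Y'$ only if $S_d$ meets $N_{L+1}(Y')$. This excludes at most $(c+1)(2L+3)s_0=K$ vertices $d$, and $u$ has more than $K$ neighbors in $D_t$.

Obtain $F'$ from $F$ by doing the following for each chosen pair $(u,d)$: delete the edges at $B_d$, take the symmetric difference with $R_d$, and add $ud$. Apart from $ud$, these changes take place inside $W_d$. Also, $F$ and $P$ agree on all edges that meet $W_d$.

We check that $F'$ is an $L$-cover. A vertex of $S_d$ has the same edges in $F'$ as in $F_t\sd R_d$, except that $d$, whose degree there is at most one, also receives $ud$. Each $u\in B\setminus A_t$ has degree two. No other vertex gains an edge.

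Suppose that $F'$ has a cycle $\Gamma$ of length at most $L$. It is not a cycle of $F$, so it meets $S_d$ for some chosen pair $(u,d)$. Except for $ud$, every edge of $F'$ at a vertex of $W_d$ belongs to $P\cup R_d$. Starting in $S_d$ and walking along $\Gamma$ without using $ud$, we reach every vertex of $\Gamma$ within $L$ steps. So all these vertices lie in $N_L(S_d)$. In particular, $\Gamma$ avoids $u\in Y$. It also avoids $A_t$, because $B_d$ is isolated in $F'$. Hence $\Gamma\subseteq F_t\sd R_d$, a contradiction.

Let $B'$ be the disjoint union of $B\cap A_t$ and the chosen sets $B_d$. Its vertices lie in $A_t$ and are isolated in $F'$. The set $V(F'\sd P)\cup B'$ lies in the union of $Y$ and the chosen $W_d$, so it has at most $s_t$ vertices. Each $R_d$ is neutral, and thus
\[
|F'|\ge|F|-2\sum_d|B_d|+2|B\setminus A_t| .
\]
By induction, $|F|+2|B|\le|F'|+2|B'|\le|P|$.
\end{proof}

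\begin{corollary}\label{cor:worth}
For $t$ as in Lemma~\ref{lem:worth}, we have $|F_t|=|P|-2|A_t|$, and $F_t$ has no improving move of size at most $k$ in $H-A_t$.
\end{corollary}

\begin{proof}
Apply the lemma to $F=P-B$, where $B$ consists of one or two vertices of $A_t$. It shows that every vertex of $A_t$ has degree two in $P$ and that no edge of $P$ joins two of them. This proves the first claim.

Let $R$ be a move of size at most $k$ for $F_t$ in $H-A_t$. Put $B=A_t\cap N_L(V(R))$ and $F=(P-B)\sd R$. The vertices of $V(R)$ have the same edges in $F$ as in $F_t\sd R$, so all degrees are at most two. A cycle of $F$ of length at most $L$ would lie in $N_L(V(R))\setminus B$, and hence in $F_t\sd R$. So $F$ is an $L$-cover. Moreover, $V(F\sd P)\cup B\subseteq N_{L+1}(V(R))$ has at most $k(2L+3)\le s_t$ vertices. If $R$ were improving, we would have $|F|+2|B|>|P|$, contrary to the lemma.
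\end{proof}

The for loop ends with $t<L$. Otherwise $|A_L|>L\delta m=m$, whereas $2|A_L|\le|P|\le m$. From now on $t$ has its final value, and we write
\[
A=A_t,\qquad D=D_t,\qquad X=X_t,\qquad C=V\setminus(A\cup D).
\]

Fix a path cover $Q$ of $H-A$. Let $Z\subseteq V\setminus A$ be such that $H[Z]$ has a Hamiltonian path. Call such a path \emph{best} if it contains as many edges of $Q$ as possible, and let $\partial Z$ be the set of all ends of best paths. We call $Z$ \emph{blocked} if no edge of $Q$ joins $\partial Z$ to a vertex outside $Z$.

The next lemma follows Lemma 2.6 of~\cite{Zhong}. To compare path covers rather than tours, we need six vertices instead of five in the case $\sigma=1$.

\begin{lemma}\label{lem:blocked}
Let $Z$ be blocked with $|Z|\le9$, and put $\sigma=\sum_{v\in\partial Z}(2-\deg_Q(v))$. Then $|Z|-\sigma/2\le\frac{10}9(|Z|-1)$.
\end{lemma}

\begin{proof}
The claim is clear if $\sigma\ge2$, which includes the case $|Z|=1$. It suffices to show that $\sigma=1$ implies $|Z|\ge6$, and that $\sigma=0$ is impossible.

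We first describe a rotation. Let $J$ be a best path with ends $e$ and $f$, and let $ex\in Q\setminus J$. Then $x\in Z$, since $Z$ is blocked. Also $x\ne f$, since otherwise we could delete an edge outside $Q$ from the cycle $J+ex$ and obtain a better path. Let $x'$ be the neighbor of $x$ on $J$ in the direction of $e$. Then $J+ex-xx'$ is a Hamiltonian path with ends $x'$ and $f$, where $x'\notin\{e,f\}$. Since $J$ is best, $xx'\in Q$ and the new path is also best. If both $e$ and $x'$ have degree two in $Q$, their other $Q$-neighbors $e'$ and $x''$ lie in $Z$. In that case
\begin{equation}\label{eq:five}
e',\,e,\,x,\,x',\,x''\quad\text{is a path of $Q$ on five vertices of $Z$.}
\end{equation}

Suppose $\sigma=1$. Choose $J$ so that $f$ is the unique vertex of $\partial Z$ of degree one in $Q$. Then $e$ has an edge $ex\in Q\setminus J$, and~\eqref{eq:five} holds. If $|Z|=5$, the path in~\eqref{eq:five} is the only best path, contrary to $ex\notin J$. Hence $|Z|\ge6$.

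Suppose $\sigma=0$. By~\eqref{eq:five}, every vertex of $\partial Z$ lies in a component of $Q[Z]$ with at least five vertices. As $|Z|\le9$, there is only one such component. Choose $J$ so that the path $e=v_0,v_1,\dots,v_r=f$ in this component is shortest. If $ev_1\notin J$, rotation gives a best path with ends $v_2$ and $f$, contrary to this choice. So $ev_1\in J$, and likewise $v_{r-1}f\in J$. If $r\le2$, then $J$ has at most three vertices, which is too few. Thus $r\ge3$. The second $Q$-edge at $e$ is not in $J$, so by~\eqref{eq:five} the component continues for three vertices beyond $e$. The same holds beyond $f$. Therefore $|Z|\ge r+7\ge10$, a contradiction.
\end{proof}

We next use the parallel neutral moves of~\cite[Section 2.3]{Zhong}. The new feature of the bound is that the vertices of $C$ count in full, whatever their degree in $Q$. This leaves room for edges outside $H$.

\begin{lemma}\label{lem:exchange}
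Every path cover $Q$ of $H-A$ satisfies
\[
|C|+\frac12\sum_{v\in D}\deg_Q(v)\le\frac{10}9|F_t|+8|X|+\delta m .
\]
\end{lemma}

\begin{proof}
We modify an $L$-cover $F$ on the vertex set $V\setminus A$, starting with $F=F_t$. A component of $F$ is \emph{small} if it is a path with at most nine vertices. Isolated vertices count as paths.

If the vertex set $Z$ of a small component is not blocked, it admits the following \emph{step}. Replace the component by a best path with an end $v$ that has an edge $vu\in Q$ with $u\notin Z$. If $u$ has degree two in $F$, delete an edge $uu'\in F\setminus Q$. Such an edge exists because $vu\in Q\setminus F$. Then add $vu$. The \emph{support} of the step consists of $Z$, $u$ and, if defined, $u'$. It has at most $11$ vertices.

A step keeps all degrees at most two and creates no cycle. It does not decrease $|F|$, and it increases $|F\cap Q|$. It changes only edges with both ends in its support, and whether it can be applied depends only on the edges that meet its support.

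We proceed in rounds. Suppose that $\beta$ small components are not blocked. If $\beta\le7|X|+\delta m$, we stop. Otherwise we select one step for each of them. A vertex lies in at most seven of the supports: once as a member of $Z$, twice as $u$, and four times as $u'$. Discard the steps whose supports meet $X$, and apply a maximal family of the remaining steps with pairwise disjoint supports. This family has at least $(\beta-7|X|)/77>\delta m/77$ members. Since $|F\cap Q|\le m$, we stop after fewer than $77L$ rounds.

Now consider either a step that was applied, or the replacement of a small component of the final $F$ that avoids $X$ by one of its best paths. In the second case the support is the vertex set of the component. Let $Y$ be the support of this operation. Go backwards through the preceding rounds. In each round, keep the steps whose supports meet $Y$, and then add their supports to $Y$. Each round multiplies $|Y|$ by at most $11$, so in the end $|Y|\le11^{77L}=k$.

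A step that is not kept changes no edge at the support of any later operation that is kept. So the kept steps, followed by the operation under consideration, can be applied to $F_t$ on their own. Together they form a move of size at most $k$ in $H-(A\cup X)$ that is improving or neutral.

By Corollary~\ref{cor:worth}, this move is neutral. It follows that no step increases $|F|$, so the final $F$ has $|F_t|$ edges. It also follows that $\partial Z\subseteq D$ for every small component $Z$ of the final $F$ that avoids $X$. Otherwise the while loop of Algorithm~\ref{alg:certify} would not have ended.

Give each $v\in D$ the value $\deg_Q(v)/2$ and each $v\in C$ the value $1$. Consider a component of the final $F$ with $r$ edges.
\begin{itemize}
\item If it is not small, it has at most $\frac{10}9r$ vertices, and hence value at most $\frac{10}9r$.
\item If it is small, blocked and avoids $X$, its value is at most $\frac{10}9r$ by Lemma~\ref{lem:blocked}.
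\item There are at most $8|X|+\delta m$ other components, and each has value at most $r+1$.
\end{itemize}
Summing over the components proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:certify}]
For (a), an edge of positive reduced weight has no end in $A_{t+1}$, one end in $D$, and its other end in $C\cup D$. Charge it to its end in $C$ if it has one, and otherwise to an end in the vertex cover $V(M_0)$. Each vertex is charged at most $K$ times. The vertices of $C$ have degree two in $P$, so $|C|\le m$. The number of these edges is therefore at most $K(m+m/2)$.

For (b), let $y^\circ$ be $1$ on $A$, $\frac12$ on $C$ and $0$ on $D$. Then $y\ge y^\circ$ and $\|y\|_1\le\|y^\circ\|_1+|X|+\delta m$. Under $y^\circ$, edges at $A$ have nonpositive reduced weight. The reduced weight of any other edge is half the number of its ends in $D$. Using Lemma~\ref{lem:exchange} for $Q-A$, Corollary~\ref{cor:worth} and~\eqref{eq:X}, we get
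\begin{align*}
2\|y\|_1+w_y(Q)&\le2|A|+|C|+\frac12\sum_{v\in D}\deg_{Q-A}(v)+2|X|+2\delta m\\
&\le2|A|+\frac{10}9\big(|P|-2|A|\big)+10|X|+3\delta m\le\frac{10}9|P|+13\delta m .
\end{align*}

Finally, the procedure searches for a move $O(Lm)$ times. Each search enumerates, one at a time, the edge sets on at most $s_0$ vertices. The sets $R_v$ and $S_v$ occupy $O(k^2n)$ words. This gives the stated time and memory bounds.
\end{proof}

\section{$(1,2)$-TSP}

We run Algorithm~\ref{alg:mpc} on the graph $G_1$ formed by the edges of cost one, and join the resulting paths and the uncovered vertices into a tour in any order. This is the usual reduction~\cite{BRRS,AFM}, and it needs no further pass.

\begin{theorem}\label{thm:tsp}
For every $\epsilon\in(0,1)$, a deterministic algorithm finds a $(\frac{11}{10}+\epsilon)$-approximate tour for $(1,2)$-TSP using $O(1/\epsilon^4)$ passes and $n\cdot2^{O(1/\epsilon^2)}$ words. For fixed $\epsilon$ it runs in polynomial time.
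\end{theorem}

\begin{proof}
If $n<2/\epsilon$, store the input and solve it exactly. Otherwise use Theorem~\ref{thm:mpc} with the factor $\alpha=\frac9{10}-\frac\epsilon2$. An optimal tour has $2n-\OPT$ edges of cost one, so $\rho(G_1)\ge2n-\OPT-1$. Since $\OPT\ge n$, our tour costs at most
\[
2n-\alpha\rho(G_1)\le2(1-\alpha)n+\alpha\OPT+1\le\Big(2-\alpha+\frac1n\Big)\OPT\le\Big(\frac{11}{10}+\epsilon\Big)\OPT.\qedhere
\]
\end{proof}

\section{Max-TSP}

Let the weights $w$ be nonnegative integers bounded by $W\ge2$, and let $\rho_w$ be the maximum weight of a path cover. Serdyukov~\cite{Ser} splits the union of a matching and a cycle cover into two path covers. We relax the cycle cover so that it may use an edge twice, unless the edge lies in the matching. The relaxed problem is a matching problem on only $O(n)$ vertices.

Given a matching $M_1$, define a graph $G'$ with two copies $v^1,v^2$ of every vertex $v$.
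\begin{itemize}
\item An edge $uv\notin M_1$ gives the four edges $u^iv^j$, each of weight $w(uv)$.
\item An edge $e=uv\in M_1$ gives two new vertices $e_u,e_v$ and the five edges $e_ue_v$, $e_uu^i$, $e_vv^i$ ($i=1,2$), each of weight $w(e)$.
\end{itemize}
A matching $M_2$ of $G'$ defines a multiset $C$ of edges of $G$. It has one copy of $uv$ for each $u^iv^j\in M_2$, and one copy of each $e\in M_1$ for which $M_2$ contains two of the five edges. The multiset $C$ has maximum degree at most two.

\begin{algorithm}[ht]
\caption{Approximating Max-TSP.}\label{alg:max}
\begin{algorithmic}[1]
\State Find a $(1-\delta)$-approximate maximum weight matching $M_1$ of $G$.
\State Find a $(1-\delta)$-approximate maximum weight matching $M_2$ of $G'$, and form $C$.
\State Split the multiset $C+M_1$ into two path covers by Lemma~\ref{lem:two}.
\State \Return any tour that contains the heavier one.
\end{algorithmic}
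\end{algorithm}

\subsection{Analysis of the Approximation Factor of Algorithm~\ref{alg:max}}

\begin{lemma}\label{lem:two}
The multiset $C+M_1$ can be split into two path covers in polynomial time and $O(n)$ words.
\end{lemma}

\begin{proof}
The edges that occur twice in $C$ form a matching $M'$ that has no edge in common with $M_1$. Let $F_1$ be $C$ with one copy of each of these edges removed, and let $F_2=M_1\cup M'$. Every cycle of $F_2$ is alternating and has at least four edges. Move one $M_1$-edge of each such cycle to $F_1$, where it links two isolated edges of $M'$ into a path. Now $F_2$ is a path cover.

The cycles of $F_1$ are the cycles of $C$ of length at least three. Treat them one at a time. Let $a,b,c$ be consecutive vertices of the current cycle. Each has degree at most one in $F_2$, so at most one of $a$ and $c$ lies in the same component of $F_2$ as $b$. Hence $ab$ or $bc$ can be moved to $F_2$ so that $F_2$ remains a path cover.
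\end{proof}

\begin{lemma}\label{lem:maxratio}
The heavier of the two path covers has weight at least $\frac34(1-\delta)^2\rho_w$.
\end{lemma}

\begin{proof}
Let $Q$ be a path cover of weight $\rho_w$. It splits into two matchings, so $w(M_1)\ge(1-\delta)\rho_w/2$. Assign the edges of $Q$ at each vertex to distinct copies of that vertex. In $G'$, take one edge for each $e\in Q\setminus M_1$, two edges for each $e\in Q\cap M_1$, and $e_ue_v$ for each $e\in M_1\setminus Q$. This is a matching of weight $\rho_w+w(M_1)$. By the definition of $C$,
\[
w(C)+w(M_1)\ge w(M_2)\ge(1-\delta)\big(\rho_w+w(M_1)\big)\ge\tfrac32(1-\delta)^2\rho_w.\qedhere
\]
\end{proof}

\subsection{Implementation of Algorithm~\ref{alg:max} in the Semi-Streaming Model}

\begin{theorem}[Huang and Su~\cite{HS}]
A deterministic algorithm finds a $(1-\delta)$-approximate maximum weight matching using $\poly(1/\delta)$ passes and $O(n\log W\cdot\poly(1/\delta))$ words.
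\end{theorem}

The graph $G'$ has at most $3n$ vertices. Once $M_1$ is stored, its edges can be generated from the stream of $G$. Deleting the lightest edge of an optimal tour shows that $\rho_w\ge(1-1/n)\OPT$. We take $\delta=\epsilon/3$ and solve instances with $n<1/\delta$ exactly. Lemma~\ref{lem:maxratio} then gives the following.

\begin{theorem}\label{thm:max}
For every $\epsilon\in(0,1)$, a deterministic algorithm finds a $(\frac34-\epsilon)$-approximation for Max-TSP, and for maximum weight path cover, using $\poly(1/\epsilon)$ passes and $O(n\log W\cdot\poly(1/\epsilon))$ words.
\end{theorem}

\section{No Approximation Scheme in the Semi-Streaming Model}

\begin{theorem}\label{thm:lb}
There are constants $\epsilon_0,c_0>0$ such that the following holds for infinitely many $n$. Suppose that a randomized algorithm with $p$ passes and $s$ bits of memory approximates MPC, $(1,2)$-TSP, or Max-TSP with weights in $\{0,1\}$, within a factor $1\pm\epsilon_0$, with probability at least $\frac23$ on every $n$-vertex input. Then
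\[
ps\ge n^{1+c_0/\log\log n}.
\]
This holds whether the algorithm returns a solution or only estimates the optimal value.
\end{theorem}

We use three known results. Two binary strings \emph{intersect} if they have a $1$ in a common position.

\begin{itemize}
\item \textbf{Set disjointness}~\cite{KS}. Two players who each hold an $\ell$-bit string must exchange $\Omega(\ell)$ bits to decide, with probability at least $\frac23$, whether the strings intersect.
\item \textbf{Good codes}~\cite{Spi}. There are binary codes of constant rate and constant relative distance with encoding circuits of linear size.
\item \textbf{Short PCPs of proximity} (Dinur~\cite{Dinur}, building on~\cite{BS}). For every $\theta>0$ there is $\theta'>0$ with the following property. For every Boolean circuit of size $S$ there is a 3-CNF formula with at most $S\polylog S$ clauses, on the inputs of the circuit and auxiliary variables, such that: (i) every accepted input extends to a satisfying assignment; (ii) if an assignment violates at most a $\theta'$ fraction of the clauses, then its input part is within relative Hamming distance $\theta$ of an accepted input.
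\end{itemize}
The last statement is Dinur's quasi-linear assignment tester, with each constraint written as a constant number of clauses.

The reduction passes through an intermediate problem. A \emph{token system} has Boolean variables, \emph{tokens}, each labeled with a literal, and \emph{demands}, each adjacent to some of the tokens. Its \emph{size} is the number of tokens and demands. A solution assigns values to the variables and matches demands to distinct adjacent tokens whose literals are true. The \emph{deficiency} of the system is the least possible number of unmatched demands.

\subsection{From Set Disjointness to Token Systems}

We start with a cyclic version of the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{FLNRRS}. Let $h$ be a large even integer. A word in $\{1,2,3,4\}^h$ agrees in more than $h/2$ positions with at most $2^h3^{h/2}$ words. So we can greedily choose $t=\lfloor(2/\sqrt3)^h\rfloor$ words that pairwise agree in at most $h/2$ positions. Viewing a word as a set of position--letter pairs, we obtain sets $I_1,\dots,I_t\subseteq\{1,\dots,4h\}$ of size $h$, with $|I_i\cap I_j|\le h/2$ for $i\ne j$.

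Take a left and a right copy of $\mathbb Z_{2h}^{4h}$. Each has $N=(2h)^{4h}$ vertices, so $t=N^{\Theta(1/\log\log N)}$. Put $f_i(x)=\sum_{\ell\in I_i}x_\ell\bmod2h$. Let $U_i$ be the set of left vertices with $0\le f_i(x)<h/2$, and let $U_i'$ be the set of right vertices with $h\le f_i(x)<3h/2$. Both have $N/4$ elements, and
\[
M_i=\{(x,x+\mathbf 1_{I_i}):x\in U_i\}
\]
is a perfect matching between them. If $x\in U_i$ and $j\ne i$, then $f_i(x+\mathbf 1_{I_j})=f_i(x)+|I_i\cap I_j|<h$. Hence
\begin{equation}\label{eq:induced}
\text{no edge of $M_j$ with $j\ne i$ joins $U_i$ to $U_i'$.}
\end{equation}

Take a good code with message length $\kappa=\Theta(N)$ and block length at most $N/8$. Append to each codeword its complement, and pad with zeros. This gives a map $\Enc:\{0,1\}^\kappa\to\{0,1\}^{N/4}$. Let $U_i(a)$ be the subset of $U_i$ whose indicator, in lexicographic order, is $\Enc(a)$. For an absolute constant $\gamma>0$,
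\begin{equation}\label{eq:code}
|U_i(a)\setminus U_i(a')|\ge\gamma N\qquad\text{whenever }a\ne a'.
\end{equation}

Alice holds $a_1,\dots,a_t\in\{0,1\}^\kappa$ and Bob holds $b_1,\dots,b_t\in\{0,1\}^\kappa$. Deciding whether $a_i$ and $b_i$ intersect for some $i$ is set disjointness on $t\kappa$ bits. Alice's graph consists, for each $i$, of the edges of $M_i$ whose left end is in $U_i(a_i)$. Bob's graph is defined in the same way from his strings, on $2N$ new vertices.

\begin{lemma}\label{lem:tokens}
There is a token system of size $S$, where $N\le S\le N\polylog N$, whose deficiency is $0$ if $a_i$ and $b_i$ intersect for some $i$, and $\Omega(S)$ otherwise. Only the adjacencies between demands and tokens depend on the inputs, and each depends on the input of at most one player.
\end{lemma}

\begin{proof}
Introduce a variable $\xi_x$ for each of the $4N$ vertices of the two graphs. Consider a circuit that accepts $(\xi,i,a,b)$ exactly when $1\le i\le t$, the strings $a$ and $b$ intersect, and $\xi$ is the indicator of $U_i(a)\cup U_i'$ on Alice's vertices and of $U_i(b)\cup U_i'$ on Bob's. It has at most $6N$ inputs and does not depend on the players' strings.

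Size $N\polylog N$ suffices for this circuit. It looks up $I_i$ in a table with $t\le\sqrt N$ entries and evaluates $f_i$ at every vertex. It uses a sorting network to bring the vertices of $U_i$ to the front in lexicographic order, attaches the bits of $\Enc(a)$ and $\Enc(b)$ to them, sorts back, and compares the result with $\xi$. Let $\Psi$ be its PCP of proximity for $\theta=\gamma/12$. By repeating all clauses equally often, we may assume that their number $\ell$ satisfies $N\le\ell\le N\polylog N$.

For each clause of $\Psi$, create a demand adjacent to a private token for each of its literals. In addition, create $\lceil\ell/N\rceil$ copies of the following structure, all using the same variables.
\begin{itemize}
\item Each left vertex $x$ of either player has a token labeled $\neg\xi_x$.
\item Each right vertex $x'$ of either player has a token labeled $\xi_{x'}$.
\item Each left vertex $x$ has a demand, adjacent to its own token and to the tokens of its neighbors in the player's graph.
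\end{itemize}
The size of the system is $S=\Theta(\ell)$.

Suppose $a_i$ and $b_i$ intersect. Extend the accepted input $(\xi,i,a_i,b_i)$ to a satisfying assignment of $\Psi$. Every clause demand can be matched. In each copy, match the demand of $x$ to its own token if $\xi_x=0$, and along $M_i$ otherwise. So the deficiency is $0$.

Suppose that no pair $a_i,b_i$ intersects, and take any assignment. If it violates more than $\theta'\ell$ clauses, we are done. Otherwise its part $\xi$ differs in at most $\gamma N/2$ positions from the part $\xi^*$ of an accepted input $(\xi^*,i,a,b)$. Since $a$ and $b$ intersect, $(a,b)\ne(a_i,b_i)$. Say $a\ne a_i$.

By~\eqref{eq:code}, at least $\gamma N$ of Alice's vertices lie in $U_i(a)\setminus U_i(a_i)$. By~\eqref{eq:induced}, they have no neighbor in $U_i'$ in her graph. So all tokens adjacent to their demands are false under $\xi^*$. In each copy, at most $\gamma N/2$ of these tokens are true under $\xi$. Thus at least $\gamma N/2$ demands are unmatched in each copy, and at least $\gamma\ell/2$ in total.
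\end{proof}

\subsection{From Token Systems to Path Covers}

We first bound the number of occurrences of each variable, by the method of Papadimitriou and Yannakakis~\cite{PY}.

\begin{lemma}\label{lem:three}
In Lemma~\ref{lem:tokens} we may also require that every variable has exactly three tokens, two of one sign and one of the opposite sign.
\end{lemma}

\begin{proof}
Discard the variables with no token. We represent an implication between two variables as a clause, that is, as a demand with two private tokens.

Replace a variable with $d$ tokens by $d$ copies, one for each token. Place the copies on a bounded-degree expander in which every set of $r\le d/2$ vertices has at least $r$ leaving edges. Add both implications for each edge. If $r$ copies have the minority value, then changing them to the majority value unmatches at most $r$ old demands and allows at least $r$ further implications to be matched. So the deficiency is unchanged, and every variable now has at most $d_0=O(1)$ tokens.

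Again replace each variable by one copy per token, and this time join the copies in a directed cycle of implications. Each copy then has the required three tokens. A cycle whose copies are not all equal has an unmatched implication, and making them equal unmatches at most $d_0$ other demands. Hence the deficiency decreases by at most a constant factor, and deficiency $0$ is preserved. Both replacements increase the size by a constant factor and do not depend on the players' inputs.
\end{proof}

From such a system we build a bipartite graph $G$ with \emph{black} and \emph{white} vertices. A \emph{leaf} is always a new white vertex of degree one.
\begin{itemize}
\item Each token is a white vertex. It has a black \emph{guard}, adjacent to the token and to a leaf.
\item Each demand is a black vertex, adjacent to its tokens and to a leaf.
\item Consider a variable with tokens $\tau_0,\tau_1,\tau_2$, where $\tau_1$ and $\tau_2$ have the same sign. Its \emph{gadget} has white vertices $r_1,r_2,r_3$, a leaf $r_4$, and black vertices $g_0,\dots,g_3$ with the neighborhoods
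\[
g_0:\{\tau_0,r_1,r_3\},\qquad g_1:\{\tau_1,r_1,r_2\},\qquad g_2:\{\tau_2,r_3,r_4\},\qquad g_3:\{r_2,r_3\}.
\]
\end{itemize}
The graph has $n=\Theta(S)$ vertices. If $n_b$ of them are black, then $\rho(G)\le2n_b$.

\begin{lemma}\label{lem:gadget}
If the deficiency is $0$, then $\rho(G)=2n_b$. In general, the deficiency is at most $7(2n_b-\rho(G))$.
\end{lemma}

\begin{proof}
Take a solution in which all demands are matched. Select both edges of every guard, and join every demand to its leaf and to its matched token. In a gadget where $\tau_0$ is false, select the path
\[
\tau_0,g_0,r_1,g_1,r_2,g_3,r_3,g_2,r_4 .
\]
In a gadget where $\tau_1$ and $\tau_2$ are false, select the two paths
\[
r_1,g_0,r_3,g_3,r_2,g_1,\tau_1\qquad\text{and}\qquad r_4,g_2,\tau_2 .
\]
All degrees are at most two, and every black vertex has degree two. A cycle would have to pass through a token, hence through its guard, and hence through a leaf. So we have a path cover with $2n_b$ edges.

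Conversely, take a path cover with $2n_b-d$ edges. Call a black vertex \emph{bad} if its degree is less than two. There are at most $d$ bad vertices.

A gadget with no bad vertex uses $\tau_0$, or uses both $\tau_1$ and $\tau_2$. Indeed, if it does not use $\tau_0$, then the cover contains the path $r_1,g_0,r_3,g_3,r_2$. Since $r_3$ already has degree two, $g_2$ uses $\tau_2$. Since $g_1$ cannot close a cycle by using both $r_1$ and $r_2$, it uses $\tau_1$. We can therefore set the variable of such a gadget so that all its false tokens are used by the gadget. Set the other variables arbitrarily.

Call a token \emph{spoiled} if its guard or a vertex of its gadget is bad. There are at most $3d$ spoiled tokens. Discard the bad demands and the at most $6d$ demands that the cover joins to spoiled tokens. The cover joins every remaining demand to an unspoiled token. The other edge at this token goes to its guard, so it is used neither by its gadget nor by another demand. It is therefore true, and we have matched all but at most $7d$ demands.
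\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemmas~\ref{lem:tokens}--\ref{lem:gadget}, there is a constant $\eta>0$ such that $\rho(G)=2n_b$ if the players' inputs intersect, and $\rho(G)\le2n_b-\eta n$ otherwise. The vertex set is fixed, and each adjacency is either fixed or determined by one designated player.

Give cost $1$ to the edges of $G$ and cost $2$ to all other pairs. The optimal $(1,2)$-TSP cost is then $2n-\rho(G)$ or $2n-\rho(G)-1$. With weights $1$ and $0$ instead, the optimal Max-TSP weight is $\rho(G)$ or $\rho(G)+1$. In all three problems the optimum is at most $2n$, and the two cases differ by at least $\eta n-1$. For large $n$, an approximation with $\epsilon_0=\eta/10$ tells them apart.

Put the fixed pairs and Alice's pairs first in the stream, followed by Bob's. The players simulate the algorithm with at most $2ps$ bits of communication. If it returns a solution, they evaluate it with $O(n\log n)$ further bits. Hence
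\[
2ps+O(n\log n)=\Omega(t\kappa)=N^{1+\Omega(1/\log\log N)}.
\]
Since $N\le n\le N\polylog N$, the theorem follows.
\end{proof}

\section{Future Work}

With a constant number of passes and unlimited time, the best possible factor for MPC lies between $\frac9{10}$ and $1-\epsilon_0$. We have not determined it, and our $\epsilon_0$ is a small constant inherited from the PCP. A polynomial-time improvement of $\frac9{10}$ would also improve the offline record for $(1,2)$-TSP. An algorithm with unlimited time could, however, solve the stored subgraph exactly. Any smaller constant in Lemma~\ref{lem:certify}(b) would carry over to Algorithm~\ref{alg:mpc} with the same number of passes.

Two further questions are whether the memory in Theorem~\ref{thm:mpc} can be reduced to $n\cdot\poly(1/\epsilon)$ words, and whether the offline factor $\frac45$ for Max-TSP can be reached in $\poly(1/\epsilon)$ passes.

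\begin{thebibliography}{99}
\small
\bibitem{AG} K.~J. Ahn and S.~Guha. Access to data and number of iterations: dual primal algorithms for maximum matching under resource constraints. \emph{ACM Trans. Parallel Comput.}, 2018.
\bibitem{AFM} S.~Alipour, E.~Farokhnejad and T.~M\"omke. Improved approximation algorithms for (1,2)-TSP and Max-TSP using path covers in the semi-streaming model. arXiv:2501.04813, 2025.
\bibitem{AN} S.~Alipour and A.~Nowzari. Sublinear-time and semi-streaming algorithms for path cover and TSP. arXiv:2610.18701, 2026.
\bibitem{Assadi} S.~Assadi. A simple $(1-\epsilon)$-approximation semi-streaming algorithm for maximum (weighted) matching. \emph{SOSA}, 2024.
\bibitem{AS} S.~Assadi and J.~Sundaresan. Hidden permutations to the rescue: multi-pass semi-streaming lower bounds for approximate matchings. arXiv:2310.05728, 2023.
\bibitem{BRRS} S.~Behnezhad, M.~Roghani, A.~Rubinstein and A.~Saberi. Sublinear algorithms for TSP via path covers. \emph{ICALP}, 2024.
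\bibitem{BS} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.} 38(2), 2008.
\bibitem{BK} P.~Berman and M.~Karpinski. 8/7-approximation algorithm for (1,2)-TSP. \emph{SODA}, 2006.
\bibitem{CKK} Y.~Chen, S.~Kannan and S.~Khanna. Sublinear algorithms and lower bounds for metric TSP cost estimation. \emph{ICALP}, 2020.
\bibitem{Dinur} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54(3), 2007.
\bibitem{DMPR} S.~Dudycz, J.~Marcinkowski, K.~Paluch and B.~Rybicki. A 4/5-approximation algorithm for the maximum traveling salesman problem. \emph{IPCO}, 2017.
\bibitem{FKMSZ} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri and J.~Zhang. On graph problems in a semi-streaming model. \emph{Theoret. Comput. Sci.} 348, 2005.
\bibitem{FLNRRS} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld and A.~Samorodnitsky. Monotonicity testing over general poset domains. \emph{STOC}, 2002.
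\bibitem{FMU} M.~Fischer, S.~Mitrovi\'c and J.~Uitto. Deterministic $(1+\epsilon)$-approximate maximum matching with $\poly(1/\epsilon)$ passes in the semi-streaming model and beyond. \emph{STOC}, 2022.
\bibitem{GKK} A.~Goel, M.~Kapralov and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. \emph{SODA}, 2012.
\bibitem{HS} S.-E. Huang and H.-H. Su. $(1-\epsilon)$-approximate maximum weighted matching in $\poly(1/\epsilon,\log n)$ time in the distributed and parallel settings. \emph{PODC}, 2023.
\bibitem{KS} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.} 5(4), 1992.
\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.} 43(3), 1991.
\bibitem{Ser} A.~I. Serdyukov. An algorithm with an estimate for the traveling salesman problem of the maximum (in Russian). \emph{Upravlyaemye Sistemy} 25, 1984.
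\bibitem{Spi} D.~A. Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inform. Theory} 42(6), 1996.
\bibitem{Zhong} X.~Zhong. Improved approximation ratio for the (1,2)-TSP via an asymptotically tight analysis of $k$-Opt. arXiv:2612.22863, 2026.
\bibitem{Zin} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}

\end{document}
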